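\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\n}{{\bf n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}

\title{Thresholds, bound states and Raman lines\\ of quantized internal affine modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectrum of the affinely-invariant quantum models of a homogeneously deformable body. In dimension $n\ge3$ the kinetic energy alone has no bound states, contrary to earlier expectations. We determine when an arbitrarily weak attraction produces them; this is possible exactly for $n\le6$. For $n=3$, spin $s$ and vorticity $j$, a weak well binds exactly $\lfloor|s-j|/2\rfloor+1$ multiplets if $\min(s,j)\ge3/2$, and none otherwise. For potentials of arbitrary strength we prove that the high-spin spectrum is governed by a one-dimensional Schr\"odinger operator on the line of axially symmetric shapes. This gives the positions and strengths of the Raman lines, with error bounds.
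\end{abstract}

\section*{Introduction}

A molecule or a nuclear droplet which rotates and deforms homogeneously has a linear group as its configuration space. S\l awianowski and coworkers proposed that this group should govern the dynamics too \cite{src,parts}. Their kinetic energy consists of the Casimir invariant of ${\rm SL}(n,\mathbb R)$ and the squares of spin and vorticity. Two conclusions are drawn in \cite{src}. First, the indefinite Casimir term should bind the incompressible body without any potential. Second, the resulting levels should be split by terms $s(s+1)$ and $j(j+1)$, visible in Raman scattering. The explicit analysis of binding there is confined to $n=2$, and neither the background levels nor the intensities are calculated. The assertion about the discrete spectrum reappears in \cite{later}.

We show that the first conclusion fails in every dimension $n\ge3$ (Theorem 1), and that a part of it can be saved. Rotation cannot bind the body alone, but in suitable sectors it makes any attraction sufficient. Theorems 2 and 3 give the exact criterion and, for $n=3$, the exact number of levels. Theorem 4 describes the lowest band for $s=j$ by an elementary integral. From it we derive, without any weak-coupling assumption, the rotational-vibrational spectrum at high spin (Theorem 5) and the Raman strengths (Theorem 6).

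Several tools are borrowed. The reduced Hamiltonian is a two-sided spin Sutherland model, whose reduction and integrability are treated in \cite{FP,Res,RS}. The absence of eigenvalues is an instance of Harish-Chandra's criterion for discrete series \cite{HC66}, and Theorem 1 is an application of his Plancherel theorem \cite{HC76}. The closest analysis of thresholds known to us concerns differential forms on symmetric spaces \cite{LM,Olb}. Our weak-coupling argument follows the Euclidean one of Simon \cite{Sim}. The integral in Theorem 4 is of the type introduced by Flensted-Jensen \cite{FJ}, and its norm reduces to a Gindikin--Karpelevich integral \cite{GK}. The high-spin limit is analogous to the one-dimensional reduction in a strong magnetic field \cite{BD}. To our knowledge, the binding criterion, the level count and the high-spin theorems are new.

\section{Degrees of freedom and classical motion}

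Stabilized dilatations separate from the remaining motion and only add a constant to the energy. We therefore take $G={\rm SL}(n,\mathbb R)$, $n\ge3$, with the polar and two-polar decompositions
\[
\varphi=BU=LDR^{-1},\qquad D={\rm Diag}(e^{q^1},\dots,e^{q^n}),\qquad \textstyle\sum_aq^a=0 .
\]
Here $B$ is positive symmetric and $U,L,R\in{\rm SO}(n)$. A potential $V(q)$ is a symmetric function of the $q^a$, or equivalently an isotropic function of $\log B$. The affinely-invariant kinetic energies of \cite{src}, and their common generalization proposed there, are
\begin{equation}\label{T}
\mathcal T=\frac1{2a}\left(\Tr\Sigma^2+c_1\|{\bf S}\|^2+c_2\|{\bf V}\|^2\right).
\end{equation}
The matrix $\Sigma$ is the traceless affine spin, ${\bf S}$ is the spin and ${\bf V}$ the vorticity. We assume $a>0$, while $c_1,c_2$ are arbitrary real numbers.

The three terms Poisson-commute, and the last two generate rotations of $L$ and $R$. Hence $q(t)$ evolves as along the curve $\exp(t\Sigma_0/a)\varphi_0$. If the motion is bounded, then $\Sigma_0$ has imaginary spectrum, and so $\Tr\Sigma_0^3=0$. For $n=2$ this equation is an identity. For $n\ge3$ it defines a hypersurface, so there is no open family of bounded trajectories.

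\section{Quantum models without potential}

In units $\hbar=2a=1$ the Hamiltonian is
\[
H=H_0+V+c_1\|{\bf S}\|^2+c_2\|{\bf V}\|^2 ,
\]
where $-H_0$ is the Casimir operator of the trace form. Let $\cD^\alpha,\cD^\beta$ be irreducible representations of ${\rm SO}(n)$ with highest weights $\alpha,\beta$. The \emph{sector} $\cH^{\alpha\beta}$ consists of the square-integrable matrix amplitudes satisfying
\[
F(L\varphi R^{-1})=\cD^\alpha(L)F(\varphi)\cD^\beta(R)^{-1}.
\]
The matrix elements of one amplitude span a multiplet of wave functions. For $n=3$ we write $s,j$ for $\alpha,\beta$, and we also admit the double cover of $G$, on which $s,j$ may both be half-integers.

The last two terms of $H$ are constant on a sector, so it suffices to study $H_0+V$. On a sector, $H_0$ differs by a constant from the Laplacian of a left-invariant Riemannian metric. It is thus essentially self-adjoint on smooth compactly supported amplitudes, and bounded potentials vanishing at infinity are relatively compact.

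We use the Plancherel theorem in the following form (\cite{HC76}, \cite[Thm.~13.11]{Kn}; for the cover see also \cite{HW}). A \emph{series} $\sigma$ is an unordered list of blocks. There are $r$ two-dimensional blocks labelled by integers $k_i\ge2$, and $N=n-2r$ one-dimensional blocks labelled by signs, taken up to a common sign. The representation $\pi_{\sigma\nu}$ is induced from the discrete series of ${\rm SL}(2,\mathbb R)$ with lowest weights $k_i$, the sign characters, and one real parameter $\nu_i$ for each block. (If $N=0$, the weights of the last block may also be reversed, which gives a second series.) Its infinitesimal character $\Lambda$ has entries $\pm(k_i-1)/2+i\nu_i$ and $i\nu_l$, with sum zero. Put $|\nu|^2=\sum_a({\rm Im}\,\Lambda_a)^2$.

\begin{itemize}
\item[(i)] $\pi_{\sigma\nu}$ is irreducible for generic $\nu$, and for all $\nu$ if $n=3$, $r=1$. On it $H_0$ equals $E_\sigma+|\nu|^2$, where
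\[
E_\sigma=\tfrac1{12}n(n^2-1)-\tfrac12\textstyle\sum_i(k_i-1)^2 .
\]
\item[(ii)] The multiplicity of $\cD^\alpha$ in $\pi_{\sigma\nu}$ is the number of independent vectors of $\cD^\alpha$ which have ${\rm SO}(2)^r$-weights in $\prod_i\{k_i,k_i+2,\dots\}$ and transform with the given signs under the diagonal matrices of ${\rm SO}(N)$.
\item[(iii)] The Plancherel density $\mu_\sigma(\nu)$ is a positive multiple of $\prod_{a<b}|\Lambda_a-\Lambda_b|$, with an extra factor for each pair of one-dimensional blocks. This factor is $|\tanh\frac\pi2(\nu_l-\nu_{l'})|$ for equal signs and $|\coth\frac\pi2(\nu_l-\nu_{l'})|$ for opposite signs.
\item[(iv)] The double cover for $n=3$ has additional series with $r=1$ and $k_1=\frac32,\frac52,\dots$, obeying (i)--(iii). It has one additional principal series, with $E_\sigma=2$ and $\mu_\sigma=O(|\nu|^6)$.
\end{itemize}

For each pair, labelled by $i$, consisting of a copy of $\cD^\alpha$ and a copy of $\cD^\beta$ in $\pi_{\sigma\nu}$, let $\Phi^i_{\sigma\nu}(\varphi)$ be the corresponding block of $\pi_{\sigma\nu}(\varphi)$. It is analytic in $\varphi$ and $\nu$. For compactly supported $F\in\cH^{\alpha\beta}$ and bounded $f$,
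\begin{equation}\label{Pl}
\langle F,f(H_0)F\rangle=\sum_{\sigma,i}\int f(E_\sigma+|\nu|^2)\,|\langle\Phi^i_{\sigma\nu},F\rangle|^2\mu_\sigma(\nu)\,d\nu .
\end{equation}
By (ii) the sum is finite. Let $E^{\alpha\beta}$ be the least $E_\sigma$ among the series containing both $\cD^\alpha$ and $\cD^\beta$. We call the minimizing series \emph{lowest}. Define $\gamma_1\ge\gamma_2\ge\dots$ by
\[
\gamma_1+\dots+\gamma_i=\min\left(|\alpha_1|+\dots+|\alpha_i|,\ |\beta_1|+\dots+|\beta_i|\right),\qquad i\le n/2,
\]
and write $t_+=\max(t,0)$.

\begin{theorem}
On every nonzero sector the spectrum of $H_0$ is $[E^{\alpha\beta},\infty)$ and is purely absolutely continuous. Moreover
\begin{equation}\label{thr}
E^{\alpha\beta}\ge\tfrac1{12}n(n^2-1)-\tfrac12\textstyle\sum_i(\gamma_i-1)_+^2,
\end{equation}
with equality if $\alpha=\beta$, or if $n$ is odd and all $\gamma_i\ge2$. For $n=3$ one always has
\begin{equation}\label{Ek}
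E^{sj}=E_k:=2-\tfrac12(k-1)_+^2,\qquad k=\min(s,j).
\end{equation}
\end{theorem}

\begin{proof}
The parameter $\nu$ has dimension $n-r-1\ge1$, so the spectral measures in (\ref{Pl}) are absolutely continuous. By (i), $\Phi^i_{\sigma\nu}\ne0$ for generic $\nu$, so all energies above $E^{\alpha\beta}$ occur.

For any weight of $\cD^\alpha$, the sum of the $i$ largest absolute values of its entries is at most $|\alpha_1|+\dots+|\alpha_i|$. By (ii), the decreasingly ordered $k_i$ of a common series are therefore weakly majorized by $\gamma$. Hence $\sum_i(k_i-l)_+\le\sum_i(\gamma_i-l)_+$ for all $l\ge1$. For integers $t$ we have
\[
(t-1)_+^2=(t-1)_++2\textstyle\sum_{l\ge2}(t-l)_+ .
\]
This proves (\ref{thr}), and shows that equality requires the $k_i$ to be exactly those $\gamma_i$ which exceed $1$.

If $n$ is odd, then $\gamma$ is a weight of both representations, since $\alpha-\gamma$ and $\beta-\gamma$ are sums of simple roots. If also all $\gamma_i\ge2$, then $N=1$ and there is no sign condition, so equality holds. If $\alpha=\beta$, the vectors of the required weight form an irreducible ${\rm SO}(N)$-module contained in $\bigwedge^p\mathbb C^N$, where $p$ counts the entries $|\alpha_i|=1$. Equality holds again, and the lowest series has $p$ signs of one kind and $N-p$ of the other.

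For $n=3$, the series with label $k_1$ contains spin $s$ exactly $\lfloor(s-k_1)/2\rfloor+1$ times if $s-k_1\in\{0,1,2,\dots\}$, and otherwise not at all. All principal series have $E_\sigma=2$. This gives (\ref{Ek}).
\end{proof}

\noindent{\bf Warning:} the terms $c_1s(s+1)+c_2j(j+1)$ of the potential-free models thus shift edges of continuous bands. They do not split discrete levels.

\section{Quantum models with weak attraction}

Let $m_1,m_2,\dots$ be the numbers of identical blocks of each kind in $\sigma$. By (iii), near $\nu=0$ the density is comparable to the product of $(\nu_i-\nu_{i'})^2$ over pairs of identical blocks. The radial part of $\mu_\sigma d\nu$ therefore behaves like $|\nu|^{d_\sigma-1}d|\nu|$, where
\[
d_\sigma=\Big(\sum_tm_t-1\Big)+\sum_tm_t(m_t-1)=\sum_tm_t^2-1 .
\]
So $d_\sigma\le2$ exactly when there are at most three blocks and they are all different.

Let $W(q)\ge0$ be bounded, compactly supported and not almost everywhere zero. By a \emph{bound state} we mean an eigenvalue of $H_0-gW$ below the threshold of its sector.

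\begin{theorem}
The sector $\cH^{\alpha\beta}$ has a bound state for every $g>0$ if and only if some lowest series has $d_\sigma\le2$ and $\Phi^i_{\sigma0}\not\equiv0$ for some $i$. Otherwise it has none for small $g$. Sectors of the first kind exist exactly for $n\le6$. For integer weights $\alpha=\beta$ they are
\[
\begin{array}{ll}
n=3:\ (k),\ k\ge2; & n=4:\ (k,\pm l),\ k>l\ge1;\\[2pt]
n=5:\ (k,l),\ k>l\ge2;\qquad & n=6:\ (k,l,\pm m),\ k>l>m\ge2 .
\end{array}
\]
\end{theorem}

\begin{proof}
By the Birman--Schwinger principle, the number of eigenvalues below $E^{\alpha\beta}-\kappa^2$ equals the number of eigenvalues exceeding $1/g$ of the compact operator
\[
K(\kappa)=W^{1/2}(H_0-E^{\alpha\beta}+\kappa^2)^{-1}W^{1/2}.
\]
Put $f^i_{\sigma\nu}=W^{1/2}\Phi^i_{\sigma\nu}$. These vectors depend smoothly on $\nu$. The other series and the region $|\nu|>1$ are separated from the threshold, so (\ref{Pl}) gives, in operator norm and uniformly in $\kappa>0$,
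\begin{equation}\label{BS}
K(\kappa)=\sum_{\sigma\ {\rm lowest}}\sum_i\int_{|\nu|\le1}\frac{|f^i_{\sigma\nu}\rangle\langle f^i_{\sigma\nu}|}{|\nu|^2+\kappa^2}\,\mu_\sigma(\nu)\,d\nu+O(1).
\end{equation}
A term stays bounded as $\kappa\to0$ if $d_\sigma\ge3$. It also stays bounded if $f^i_{\sigma0}=0$, since its numerator is then $O(|\nu|^2)$. In the remaining case its expectation value in $f^i_{\sigma0}$ diverges. All terms are positive, and by analyticity $f^i_{\sigma0}=0$ only if $\Phi^i_{\sigma0}\equiv0$. This proves the criterion.

For $n\ge7$ every series has at least four blocks. For $\alpha=\beta$, a diagonal block $\Phi^i_{\sigma0}$ equals the identity at $\varphi=1$. The list then follows from the lowest series found in the proof of Theorem 1.
\end{proof}

Since a deeper well can only lower the spectrum, the existence statement extends to every bounded $W\ge0$, $W\ne0$, which vanishes at infinity.

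\begin{theorem}
Let $n=3$, $k=\min(s,j)$ and let $g>0$ be small. If $k\le1$, there is no bound state. If $k\ge3/2$, there are exactly
\[
M=\lfloor|s-j|/2\rfloor+1
\]
of them in $\cH^{sj}$, counted with multiplicity. Their energies are $E_k-b_i^2g^2+O(g^3)$, where $b_1,\dots,b_M>0$ are the eigenvalues of the matrix $\pi\mu_\sigma(0)\langle\Phi^i_{\sigma0},W\Phi^{i'}_{\sigma0}\rangle$. Here $\sigma$ is the series $k_1=k$, and $\nu\in\mathbb R$ is scaled so that the energy is $E_k+\nu^2$.
\end{theorem}

\begin{proof}
For $k\le1$ only principal series occur, and these have $d_\sigma\ge4$. For $k\ge3/2$ the only lowest series is $k_1=k$. It has $\mu_\sigma(0)>0$, and the index $i$ takes $M$ values. Expand the numerator in (\ref{BS}) about $\nu=0$. The linear term integrates to zero, and we obtain
\[
K(\kappa)=\frac{\pi\mu_\sigma(0)}{\kappa}\sum_{i=1}^M|f^i_{\sigma0}\rangle\langle f^i_{\sigma0}|+O(1).
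\]
As $\pi_{\sigma0}$ is irreducible, the functions $\Phi^i_{\sigma0}$ are linearly independent. By analyticity so are the $f^i_{\sigma0}$. Thus $M$ eigenvalues of $K(\kappa)$ equal $b_i/\kappa+O(1)$, and all others stay bounded. Equating the former to $1/g$ gives $\kappa=b_ig+O(g^2)$.
\end{proof}

\section{Explicit amplitudes in three dimensions}

From now on $n=3$ and $k\ge3/2$. The Haar measure is normalized as
\[
\textstyle\prod_{a<b}\sinh(q^a-q^b)\,dq^1dq^2\,dL\,dR,\qquad q^1>q^2>q^3,
\]
and $dB$ denotes its image under $\varphi\mapsto B$. The measures $dL$, $dR$ and the measure $d\n$ on the unit sphere have total mass one.

For a unit vector $\n$, let $|\n\rangle$ be the spin-$k$ state with maximal projection on $\n$. Let $z=({\bf e}+i{\bf e}')/\sqrt2$, where $({\bf e},{\bf e}',\n)$ is an oriented orthonormal frame. Put
\[
P_\pm=z^\dagger B^{\pm1}z,\qquad w=P_+P_-,\qquad \xi=\tfrac12\log(P_+/P_-).
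\]
These variables measure the distance from an axially symmetric shape:
\begin{equation}\label{ax}
\|\log B-\xi(1-3\n\n^T)\|^2\le8(w-1),
\end{equation}
with the Hilbert--Schmidt norm. To see this, let $m$ and $\varsigma^2$ be the mean and variance of $\log B$ in the state $z$. From $\cosh x\ge1+x^2/2$ we get $w\ge1+\varsigma^2$. Jensen's inequality gives $\log P_\pm\ge\pm m$, whence $|\xi-m|\le\frac12\log w\le\frac12\sqrt{w-1}$. The matrix $Y$ on the left of (\ref{ax}) thus satisfies $|Yz|^2\le\frac54(w-1)$. It is real, symmetric and traceless, so $\|Y\|^2\le3(|Y{\bf e}|^2+|Y{\bf e}'|^2)=6|Yz|^2$.

To a function $u$ on the real line we assign the amplitude
\begin{equation}\label{Psi}
\Psi_u(BU)=(k-1)^{3/2}\int w^{-(k+1)/2}u(\xi)\,|\n\rangle\langle\n|\,d\n\ \cD^k(U).
\end{equation}
Let $R_k=\left(1-(k-1)^{-2}\partial_\xi^2\right)^{1/2}$.

\begin{theorem}
One has $\|\Psi_u\|=\|R_k^{-1}u\|$. The map $\cU u=\Psi_{R_ku}$ extends to an isometry of $L^2(\mathbb R)$ into $\cH^{kk}$, and
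\[
H_0\,\cU=\cU\left(E_k-\tfrac16\partial_\xi^2\right).
\]
On the orthogonal complement of its range, $H_0\ge E_{k-1}$.
\end{theorem}

\begin{proof}
\emph{The differential equation.} Take $u=e^{i\tau\xi}$ and $l_{1,2}=-(k+1)/2\pm i\tau/2$. Write $z$ as a quadratic function of a spinor $\lambda$, so that $|\n\rangle=\lambda^{\otimes2k}$. Let $\tilde\lambda$ be an independent row spinor and $\tilde z=\overline{z(\tilde\lambda^\dagger)}$, so that $z\cdot\tilde z=(\tilde\lambda\lambda)^2$. With $\varepsilon$ the skew form on spinors, consider
\[
(z\cdot\varphi\tilde z)^{l_1}(z\cdot\varphi^{-T}\tilde z)^{l_2}\,
\lambda^{\otimes2k}\tilde\lambda^{\otimes2k}\,
\varepsilon(\lambda,d\lambda)\wedge\varepsilon(\tilde\lambda,d\tilde\lambda).
\]
The powers are defined by extracting the factor $(\tilde\lambda\lambda)^{-2k-2}$. The expression has degree zero in each spinor. For $\varphi$ near a positive symmetric matrix, it is thus a holomorphic two-form near the sphere $\tilde\lambda=\lambda^\dagger$ in $\mathbb{CP}^1\times\mathbb{CP}^1$. At $\varphi=B$ its integral over that sphere is a constant multiple of (\ref{Psi}).

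The form is closed, so small displacements of the sphere do not change the integral. The substitution $\lambda\to L\lambda$, $\tilde\lambda\to\tilde\lambda R^{-1}$ shows that the integral is locally equivariant under $\varphi\to L\varphi R^{-1}$. Hence it represents $\Psi_u$ on a full neighbourhood of the positive matrices.

Since $\tilde z\cdot\tilde z=0$, the vector and the covector $\tilde z$ are highest weight vectors for one and the same Borel subalgebra. Under right translations, the product of the first two factors therefore has highest weight $(l_1,l_2)$. The Casimir operator multiplies it by
\[
\tfrac23(l_1^2+l_1l_2+l_2^2)+2(l_1+l_2)=-E_k-\tau^2/6 .
\]
By equivariance, $H_0\Psi_u=(E_k+\tau^2/6)\Psi_u$ on all of $G$.

\emph{The norm.} Let primes refer to a second direction $\n'$, and put
\[
c=\tfrac12(1+\n\cdot\n'),\qquad S=\tfrac12\log(ww')-2\log c\ \ge0,
\]
\[
dm_k=(k-1)^3e^{-(k+1)S}c^{-2}\,dB\,d\n\,d\n'.
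\]
Since $|\langle\n|\n'\rangle|^2=c^{2k}$, we have $\|\Psi_u\|^2=\int\overline{u(\xi)}u(\xi')\,dm_k$. We claim that, for integrable $f$, real $\tau$ and $t<k-1$,
\begin{equation}\label{key}
\int f(\xi)\,e^{tS+i\tau(\xi'-\xi)}dm_k=\frac{(k-1)^3}{(k-1-t)\left((k-1-t)^2+\tau^2\right)}\int f(\xi)\,d\xi .
\end{equation}

Replace $\n'$ by $-\n'$. This preserves $w'$ and $\xi'$, and turns $c$ into $|\varepsilon(\lambda,\lambda')|^2$ for unit spinors. Then $c^{-2}d\n\,d\n'$ is the ${\rm SO}(3,\mathbb C)$-invariant measure on pairs of distinct directions. Extend $B$ to positive Hermitian matrices $X$ of determinant one, by setting $P_+=z^\dagger Xz$ and $P_-=z^TX^{-1}\bar z$. The quantities $\xi$, $\xi'$ and $e^{2S}=ww'/|\varepsilon(\lambda,\lambda')|^8$ are homogeneous of degree zero in the spinors. They are invariant under the proper action $X\to O^\dagger XO$, $z\to O^{-1}z$, $z'\to O^{-1}z'$ of ${\rm SO}(3,\mathbb C)$.

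Let $dX$ be the ${\rm SL}(3,\mathbb C)$-invariant measure. We integrate an invariant function with respect to $c^{-2}dX\,d\n\,d\n'$, against a cutoff whose integral over each orbit is one. This can be done on two different slices.

First use $X=O^\dagger DO$. In this generalized Cartan decomposition \cite{FJ}, each pair $a<b$ contributes $\sinh\frac{q^a-q^b}2\cosh\frac{q^a-q^b}2$ to the Jacobian. Up to a constant, we obtain the integral with respect to $c^{-2}dB\,d\n\,d\n'$.

Second, fix $z$ and $z'=\bar z$, and use the unitary basis $(z,\n,\bar z)$. Write $X=d^{1/2}y^\dagger y\,d^{1/2}$, where $d$ is positive diagonal and $y$ is upper unitriangular with $y_{12}=y_1$, $y_{23}=y_2$, $y_{13}=y_3$. Then $dX$ is proportional to $d^6y\,d\log d_1\,d\log d_2$. The stabilizer of the pair rescales $d_1$ and fixes $d_2=e^{-2\xi}$. With
\[
\rho_+=1+|y_2|^2+|y_3|^2,\qquad \rho_-=1+|y_1|^2+|y_1y_2-y_3|^2,
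\]
we find $P_+=d_1$, $P_-=1/d_3$, $P_+'=d_3\rho_+$ and $P_-'=\rho_-/d_1$. Thus $e^{2S}=\rho_+\rho_-$ and $e^{2(\xi'-\xi)}=\rho_+/\rho_-$, and the measure on this slice is proportional to $d\xi\,d^6y$. Complete the square in $y_1$ and integrate successively over $y_1,y_3,y_2$. This gives
\[
\int\rho_+^{-A}\rho_-^{-A'}d^6y=\frac{\pi^3}{(A-1)(A'-1)(A+A'-2)},\qquad {\rm Re}\,A,\ {\rm Re}\,A'>1 .
\]
Taking $A=\overline{A'}=(k+1-t-i\tau)/2$ proves (\ref{key}), up to a factor independent of $k,t,\tau,f$.

To find this factor, take $t=\tau=0$, let $f$ be continuous with compact support in $\xi>0$, and let $k\to\infty$. Return to the original $\n'$. By (\ref{ax}), the integral concentrates at $q=(\xi+\delta,\xi-\delta,-2\xi)$ with small $\delta>0$, and with $\n,\n'$ near the same one of the two poles. In tangential coordinates $\theta,\theta'$, to leading order,
\[
S=\delta^2+(|\theta|^2+|\theta'|^2)\sinh^2\tfrac{3\xi}2+\tfrac12|\theta-\theta'|^2,
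\]
and the measure is $4\delta\sinh^2(3\xi)\,d\xi\,d\delta\,d^2\theta\,d^2\theta'/(4\pi)^2$. Each pole contributes $\frac12k^{-3}\int f$ to the Gaussian integral, so the factor is one.

For $t=0$, formula (\ref{key}) says that $\xi$ has Lebesgue distribution and that $\xi'-\xi$ is independent of it, with characteristic function $(1+\tau^2/(k-1)^2)^{-1}$. This is the identity $\|\Psi_u\|=\|R_k^{-1}u\|$. Fourier superposition gives the intertwining relation on Schwartz functions, and then by closure.

\emph{Completeness.} By (\ref{Pl}), the spectral multiplicity of $H_0$ on $\cH^{kk}$ is at most two in $[E_k,E_{k-1})$. The range of $\cU$ is a reducing subspace which already has multiplicity two there. Its complement therefore has no spectrum in that interval.
\end{proof}

\noindent{\bf Remark:} use $\cU$ in place of (\ref{Pl}) in the proof of Theorem 3. Since $\int(\tau^2/6+\kappa^2)^{-1}d\tau/2\pi=\sqrt6/2\kappa$, the single level in the sector $s=j=k$ lies at
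\[
E_k-\frac32\,g^2\left(\int W\,\Tr\Psi_1^\dagger\Psi_1\,d\varphi\right)^2+O(g^3),
\]
where $\Psi_1$ is (\ref{Psi}) with $u\equiv1$.

\section{High spins and Raman spectra}

Let $V$ be a bounded Lipschitz potential of any sign and strength. Put
\[
h=-\tfrac16\partial_\xi^2+v(\xi),\qquad v(\xi)=V(\xi,\xi,-2\xi),
\]
and let $\epsilon_0\le\epsilon_1\le\dots$ be the min-max levels of $h$. Below, $k\ge8$, and constants do not depend on $k$.

We need one estimate. Let $\Xi$ be obtained from (\ref{Psi}) by replacing $u(\xi)|\n\rangle$ with an arbitrary vector $\eta(B,\n)$. Then
\begin{equation}\label{err}
|\eta|^2\le C\left(w-1+k^{-1}\right)|u(\xi)|^2\quad\Longrightarrow\quad\|\Xi\|\le C'k^{-1/2}\|u\| .
\end{equation}
Indeed, $|\langle\n|\n'\rangle|=c^k$, $c^{-k}\le e^{kS/2}$ and $w\le e^{2S}$. The Schwarz inequality and the symmetry $\n\leftrightarrow\n'$ give
\[
\|\Xi\|^2\le\int|\eta||\eta'|c^{-k}dm_k\le C\int|u(\xi)|^2\left(e^{2S}-1+k^{-1}\right)e^{kS/2}dm_k .
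\]
By (\ref{key}) with $t=k/2$ and $t=k/2+2$, the last integral is $O(k^{-1})\|u\|^2$.

\begin{theorem}
{\rm(a)} On $\cH^{kk}$ let $L_k=H_0+V-E_k$, and put $\zeta=1+\sup|V|$. Then
\begin{equation}\label{nr}
\left\|(L_k+\zeta)^{-1}-\cU(h+\zeta)^{-1}\cU^*\right\|\le Ck^{-1/2}.
\end{equation}
In particular, the min-max levels of $L_k$ are $\epsilon_N+O(k^{-1/2})$.

{\rm(b)} Let $|s-j|$ be fixed and $k=\min(s,j)\to\infty$. The min-max levels of $H$ on $\cH^{sj}$ are
\begin{equation}\label{levels}
2-\tfrac12(k-1)^2+c_1s(s+1)+c_2j(j+1)+\epsilon_N+o(1),
\end{equation}
where each $N$ occurs $M=\lfloor|s-j|/2\rfloor+1$ times.
\end{theorem}

\begin{proof}
(a) The potential is a Lipschitz function of $\log B$. So (\ref{ax}) and (\ref{err}) give $\|V\Psi_u-\Psi_{vu}\|\le Ck^{-1/2}\|u\|$. Also $\|\Psi_u-\cU u\|=\|(R_k^{-1}-1)u\|\le\|u'\|/(k-1)$. Multiplication by $v$ is bounded on the Sobolev space $H^1$, hence
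\begin{equation}\label{int}
\|V\cU u-\cU vu\|\le Ck^{-1/2}\|u\|_{H^1}.
\end{equation}
By Theorem 4,
\[
(L_k+\zeta)^{-1}\cU-\cU(h+\zeta)^{-1}=-(L_k+\zeta)^{-1}(V\cU-\cU v)(h+\zeta)^{-1},
\]
which is $O(k^{-1/2})$. On the complement of the range of $\cU$ we have $H_0-E_k\ge k-\frac32$. The operator $(L_k+\zeta)^{-1}(H_0-E_k+1)$ is uniformly bounded, so $(L_k+\zeta)^{-1}(1-\cU\cU^*)=O(k^{-1})$. This proves (\ref{nr}). The min-max principle for the resolvents gives the levels.

(b) Transposition of $\varphi$ exchanges $s$ and $j$, so let $j=k$ and $s=k+m$. Fix a cutoff $\mathcal E$ and take $k>\mathcal E+\frac32$. We work with scalar wave functions which have vorticity $k$, a fixed vorticity projection, and $H_0\le E_k+\mathcal E$. Left translations preserve this space.

Let $e_{ab}$ be the generators of left translations given by the matrix units in a fixed basis $(z,\n,\bar z)$. The spin operators are $J_3=e_{11}-e_{33}$, $J_+=\sqrt2(e_{12}-e_{23})$ and $J_-=J_+^*$. The other generators are
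\[
Z_2=e_{13},\qquad Z_1=\frac{e_{12}+e_{23}}{\sqrt2},\qquad Z_0=\frac{e_{11}-2e_{22}+e_{33}}{\sqrt6},\qquad Z_{-i}=-Z_i^* .
\]
They satisfy $\sum_iZ_i^*Z_i=H_0+\frac12J^2$ and
\[
[Z_2^*,Z_2]=J_3,\qquad[Z_1^*,Z_1]=\tfrac12J_3,\qquad[Z_2^*,Z_1]=\tfrac12J_-,
\]
\[
[Z_1,Z_2]=[J_+,Z_2]=0,\qquad[J_+,Z_1]=2Z_2 .
\]
Put $a_2^*=Z_2/\sqrt k$ and $a_1^*=Z_1\sqrt{2/k}$. On vectors whose spin and spin projection are $k+O(1)$, we have $\sum_iZ_i^*Z_i=O(k)$ and $J_\pm=O(\sqrt k)$. There the $a_i,a_i^*$ are uniformly bounded, and $[a_i,a_{i'}^*]=\delta_{ii'}+O(k^{-1/2})$.

For $u$ with free energy at most $\mathcal E$, let $\psi_u$ be the matrix element of $\cU u$ with $J_3=k$, scaled so that $\|\psi_u\|=\|u\|$. Since $E_k+\frac12k(k+1)=\frac32(k+1)$, the relations above give
\[
\|Z_0\psi_u\|^2+2\|Z_1^*\psi_u\|^2+2\|Z_2^*\psi_u\|^2=\langle\psi_u,(H_0-E_k+\tfrac32)\psi_u\rangle .
\]
Thus $\|a_i\psi_u\|=O(k^{-1/2})\|u\|$. Define the $M$ operators
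\[
A_p=\frac{(a_2^*)^p(a_1^*)^{m-2p}}{\sqrt{p!\,(m-2p)!}},\qquad0\le p\le m/2 .
\]
Normal ordering gives $A_p^*A_{p'}\psi_u=\delta_{pp'}\psi_u+O(k^{-1/2})\|u\|$.

The vector $A_p\psi_u$ has $J_3=k+m$, and $\|J_+A_p\psi_u\|=O(1)\|u\|$. On its components of spin greater than $k+m$ we have $J_-J_+\ge2k$. So it differs by $O(k^{-1/2})\|u\|$ from its component of spin $k+m$.

Projecting $\sum_pA_p\psi_{u_p}$ on that spin defines a map $T$ from $M$-tuples $(u_p)$ into $\cH^{sj}$. It intertwines the free Hamiltonians, and $T^*T=1+O(k^{-1/2})$. By the multiplicity argument of Theorem 4, now with multiplicity $2M$, the isometric part of $T$ is onto the subspace $H_0\le E_k+\mathcal E$.

A left translation by $e^{tY}$ changes each ordered $q^a$ by at most $|t|\|Y\|$. Hence $[a_i,V]=O(k^{-1/2})$. Commuting the factors of $A_p$ through $V$ and using (\ref{int}), we obtain
\[
\langle A_p\psi_u,VA_{p'}\psi_{u'}\rangle=\delta_{pp'}\langle u,vu'\rangle+O(k^{-1/2})\|u\|\|u'\| .
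\]
So the compression of $H_0+V-E_k$ to free energies at most $\mathcal E$ is unitarily equivalent, up to $O(k^{-1/2})$, to $M$ copies of the corresponding compression of $h$.

Finally, the off-diagonal block discarded in a compression has norm at most $\zeta$, the discarded diagonal block is at least $\mathcal E-\zeta$, and all levels are at most $\zeta$. By the Schwarz inequality, compression changes each level by at most $\zeta^2/(\mathcal E-2\zeta)$. Let first $k\to\infty$ and then $\mathcal E\to\infty$.
\end{proof}

We now turn to light scattering. Let the polarizability be a symmetric tensor $\chi$ which is a bounded, Lipschitz, isotropic function of $\log B$. Split it as $\chi=\bar\chi\,1+\chi^0$ with $\Tr\chi^0=0$. On axially symmetric shapes it has the form
\[
\chi=\chi_{\rm is}(\xi)\,1+\chi_{\rm an}(\xi)\left(\n\n^T-\tfrac13\right).
\]
In the Placzek approximation, the orientation-averaged intensities are linear combinations of the strengths
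\[
I_{\rm is}=\|\Pi\bar\chi F\|^2,\qquad I_{\rm an}=\textstyle\sum_{a,b}\|\Pi\chi^0_{ab}F\|^2 .
\]
Here $F$ is the normalized initial amplitude, and $\Pi$ projects its matrix elements on the final multiplet. The tensor $\chi$ is invariant under material rotations and has spatial ranks $0$ and $2$. Hence $\Delta j=0$ and $|\Delta s|\le2$.

\begin{theorem}
Let $u_N,u_{N'}$ be normalized eigenfunctions of $h$ below its essential spectrum. In the sector $s=j=k$, the transition $N\to N'$ has Raman shift $\epsilon_{N'}-\epsilon_N$ and strengths
\[
I_{\rm is}=|\langle u_{N'},\chi_{\rm is}u_N\rangle|^2,\qquad I_{\rm an}=\tfrac23|\langle u_{N'},\chi_{\rm an}u_N\rangle|^2,
\]
all three up to $O(k^{-1/2})$. The total strength of the transitions from level $N$ which change $s$ is $O(k^{-1})$.
\end{theorem}

\begin{proof}
The eigenvalues of $h$ are simple. By (\ref{nr}), the eigenamplitudes are $F_N=\cU u_N+O(k^{-1/2})$ for a suitable choice of phases. Applying (\ref{int}) to $\bar\chi$ gives $\bar\chi F_N=\cU(\chi_{\rm is}u_N)+O(k^{-1/2})$, and hence $I_{\rm is}$.

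Let $J_a$ now denote the spin-$k$ matrices, and put
\[
Q_{ab}=\frac{J_aJ_b+J_bJ_a}{2k^2}-\frac{k+1}{3k}\,\delta_{ab}.
\]
The vector $(J_a/k-n_a)|\n\rangle$ has norm at most $(2k)^{-1/2}$. Therefore
\[
Q_{ab}|\n\rangle=(n_an_b-\tfrac13\delta_{ab})|\n\rangle+O(k^{-1/2}).
\]
Together with (\ref{ax}), this shows that $\eta=\big(\chi^0_{ab}(B)-\chi_{\rm an}(\xi)Q_{ab}\big)u_N(\xi)|\n\rangle$ satisfies the hypothesis of (\ref{err}). Consequently
\[
\chi^0_{ab}F_N=Q_{ab}\,\cU(\chi_{\rm an}u_N)+O(k^{-1/2}).
\]
Left multiplication by $Q_{ab}$ only recombines matrix elements within a multiplet. So the main term has spin $k$, and the part of any other spin has squared norm $O(k^{-1})$. The matrix $\sum_{a,b}Q_{ab}^2$ is scalar by Schur's lemma, and evaluation on $|\n\rangle$ gives $\frac23+O(k^{-1/2})$. Projecting on the multiplet $F_{N'}$ yields $I_{\rm an}$.
\end{proof}

\section{Some qualitative remarks}

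The results give a simple picture of the three-dimensional body. Fast rotation holds two deformation invariants together, as in the planar model of \cite{src}, but leaves the axial stretch $\xi$ free. This free coordinate destroys the purely geodetic bound states. It also makes the motion effectively one-dimensional, which is why any attraction binds.

Formula (\ref{levels}) contains, besides the two rotational terms of \cite{src}, the term $-\frac12(\min(s,j)-1)^2$. It is of the same order and is not a sum of a function of $s$ and a function of $j$. For a weak well, Theorem 3 places the allowed transitions $s\to s+2$ at
\[
c_1(4s+6)-2s\quad\left(\tfrac32\le s\le j-2\right),\qquad c_1(4s+6)\quad\left(s\ge j\ge\tfrac32\right),
\]
up to $O(g^2)$. The term $c_2j(j+1)$ cancels from every Raman shift, since $\Delta j=0$. Vorticity appears instead as a change of line spacing, from $4c_1-2$ to $4c_1$, near $s=j$.

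Some questions remain open. For general $\alpha\ne\beta$ and $n\ge4$, the threshold is given only as a finite minimum determined by rule (ii). The high-spin theorems are proved for $n=3$ and bounded $|s-j|$, and the Raman strengths for initial states with $s=j$. We have not studied whether the higher bands of a sector produce resonances.

\end{document}
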